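# The point of furthest reach in a set of given volume: critical exponents for Brownian motion and stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We run an isotropic $\alpha$-stable process in $\mathbb R^d$, $d\ge2$, from the origin until it leaves an open set of given volume, and ask which set allows it to travel furthest. For Brownian motion we prove that the centred ball maximises the $p$-th moment of the furthest reach if and only if $p\le d+1$. At $p=d+1$ the inequality is stable, with optimal exponent three. The proof rests on a bound for harmonic measure in terms of the torsional rigidity of the radial truncations of the set. For $\alpha<2$ the critical exponent is $d$, so that it is discontinuous at $\alpha=2$. We also find the critical exponent for the moments of the occupation measure when $\alpha<2$.

## 1. Introduction and main results

Let $d\ge2$ and $\alpha\in(0,2]$. Let $X=(X_t,t\ge0)$, with probabilities $\mathbb P_x$, be the Lévy process in $\mathbb R^d$ with characteristic exponent $|\theta|^\alpha$. When $\alpha=2$, it is Brownian motion with generator $\Delta$. We abbreviate $\mathbb P_0,\mathbb E_0$ to $\mathbb P,\mathbb E$. We write $B_r$ for the open ball of radius $r$ about the origin, $v=|B_1|$ for the volume of the unit ball, and $\sigma$ for the uniform probability measure on $\mathbb S^{d-1}$.

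Throughout, $D$ is an open set of finite volume which contains the origin. Its volume radius is $r_D=(|D|/v)^{1/d}$, and $D^*=B_{r_D}$. Put
$$
\tau_D=\inf\{t\ge0:X_t\notin D\},\qquad \tau_r=\tau_{B_r},\qquad M_D=\sup_{t<\tau_D}|X_t| .
$$
Thus $M_D$ is the radius of the point of furthest reach before exit. The problem we consider is to decide for which $p>0$ the inequality
$$
\mathbb E[M_D^p]\le \mathbb E[M_{D^*}^p] \tag{1.1}
$$
holds for every $D$.

For Brownian motion, questions of this kind go back to the inequality of Alexander, Taylor and Ullman [1], which says that $\mathbb E|X_{\tau_D}|^2\le r_D^2$ in the plane. Sakai [12] studied the moments of the place of exit in every dimension, and proved that $\mathbb E|X_{\tau_D}|^p\le r_D^p$ for $p\le d+2^{1-d}$. Burkholder [6] compared the moments of $|X_{\tau_D}|$, $M_D$ and $\tau_D^{1/2}$, but such comparisons lose a constant and cannot identify an extremal set. The tail of $M_D$ is itself a classical quantity: it is the harmonic measure of $D\cap\partial B_r$ in $D\cap B_r$, which is estimated by the methods of Carleman and Beurling; see [7, 9].

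Symmetrisation does not give (1.1) directly, since it pulls a set inwards while $M_D$ rewards its outlying parts. The range $p\le d$ is nevertheless elementary (Section 4). Problem (1.1) is the maximal form of Sakai's problem. We have not found it posed explicitly, and we know of no earlier answer beyond the elementary range.

Our first main result solves it for Brownian motion. Define $\delta(D)=|D\setminus D^*|/|D|$.

**Theorem 1.1 (Furthest reach of Brownian motion).** *Let $\alpha=2$.*

*(i) There is a constant $c=c(d)>0$ such that, for every $D$,*
$$
\mathbb E[M_D^{d+1}]\le r_D^{d+1}\big(1-c\,\delta(D)^3\big).
$$

*(ii) The inequality $\mathbb E[M_D^p]\le r_D^p$ holds for every $D$ if and only if $p\le d+1$.*

*(iii) The power $3$ in (i) cannot be replaced by a smaller one.*

In the plane, this gives a maximal version of the Alexander–Taylor–Ullman inequality with the same constant and a larger exponent.

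**Corollary 1.2.** *Let $f$ be holomorphic in the unit disc with $f(0)=0$, and let $A<\infty$ be the area of its image, counted without multiplicity. For planar Brownian motion $X$,*
$$
\mathbb E\Big[\sup_{t<\tau_1}|f(X_t)|^3\Big]\le (A/\pi)^{3/2}.
$$
*Equality holds for $f(z)=z$. The corresponding inequality is false for every exponent larger than $3$.*

Two facts drive the proof of Theorem 1.1. To state them, let
$$
u_\Omega(x)=\mathbb E_x[\tau_\Omega],\qquad T(\Omega)=\int u_\Omega(x)\,dx
$$
be the torsion function and the torsional rigidity of an open set $\Omega$. The first fact is the Saint-Venant inequality, in its sharp quantitative form. Here $a(\Omega)$ denotes the infimum of $|\Omega\triangle B|$ over all balls $B$ with $|B|=|\Omega|$.

**Theorem 1.3 (Brasco–De Philippis–Velichkov [5]).** *Let $\alpha=2$. There is $c=c(d)>0$ such that, for every open set $\Omega$ of finite volume and volume radius $\rho>0$,*
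$$
\frac{v\,\rho^{d+2}}{d(d+2)}-T(\Omega)\ \ge\ c\,\rho^{2-d}\,a(\Omega)^2 .
$$
*The first term on the left is $T(B_\rho)$.*

The second fact is new. It bounds the tail of $M_D$ at level $r$ by the rates at which the volume and the torsional rigidity of $D\cap B_r$ grow with $r$; see Proposition 2.1. We then apply Theorem 1.3 to all of these truncations at once.

For processes with jumps the answer to (1.1) is different.

**Theorem 1.4 (Furthest reach of a stable process).** *Let $\alpha\in(0,2)$. The inequality*
$$
\mathbb E[M_D^p]\le\mathbb E[M_{D^*}^p]=\frac{\Gamma((p+\alpha)/2)}{\Gamma(\alpha/2)\,\Gamma(1+p/2)}\,r_D^p
$$
*holds for every $D$ if and only if $p\le d$. In that range, equality implies $\delta(D)=0$.*

**Remark 1.5.** The jump from $d$ to $d+1$ has a simple cause. Displacing the unit ball by $\varepsilon$ produces a gain of order $(p-d)\varepsilon^2$. It also produces a loss, from paths which leave on the near side and would otherwise have gone on to set a record on the far side. This loss is $O(\varepsilon^{3-\alpha/2})$, so it competes with the gain only when $\alpha=2$.

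Our last result concerns the occupation moments
$$
Q_\beta(D)=\mathbb E\int_0^{\tau_D}|X_t|^\beta\,dt .
$$
This is the value at the origin of the solution of $(-\Delta)^{\alpha/2}w=|x|^\beta$ in $D$ with $w=0$ off $D$. When $\alpha<2$, the place of exit has no moments of order $p\ge\alpha$, and $Q_\beta$ is their natural substitute. For $-\alpha<\beta\le0$ the weight is radially non-increasing, and $Q_\beta(D)\le Q_\beta(D^*)$ follows from symmetrisation [3]. The following theorem treats increasing weights.

**Theorem 1.6 (Occupation moments).** *Let $\alpha\in(0,2)$ and $\beta>0$. The inequality $Q_\beta(D)\le Q_\beta(D^*)$ holds for every $D$ if and only if $\beta\le d$. In that range, equality implies $\delta(D)=0$.*

Above the critical exponents we show only that the centred ball is beaten. We do not find the best constants there.

The paper is organised as follows. Section 2 contains the estimate for harmonic measure, and Section 3 deduces Theorem 1.1(i). In Section 4 we derive an identity for $\mathbb E[M_D^p]$ which is valid for all $\alpha$. Section 5 applies it to displaced balls and completes the proofs of Theorems 1.1 and 1.4 and Corollary 1.2. Theorem 1.6 is proved in Section 6. The letters $c$ and $C$ denote positive constants which depend only on $d,\alpha,p,\beta$ and may change from line to line.

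## 2. Harmonic measure and truncated torsional rigidity

For any $\alpha$, put
$$
\omega(r)=\mathbb P(\tau_r<\tau_D).
$$
Since $\mathbb P(M_D>r)\le\omega(r)\le\mathbb P(M_D\ge r)$, we have
$$
\mathbb E[M_D^p]=\int_0^\infty p\,r^{p-1}\omega(r)\,dr. \tag{2.1}
$$

In this section and the next, $\alpha=2$. Define
$$
D_r=D\cap B_r,\qquad V(r)=|D_r|,\qquad T(r)=T(D_r).
$$
Both $V$ and $T$ are non-decreasing, and $V$ is absolutely continuous.

**Proposition 2.1.** *For almost every $r>0$,*
$$
v\,r^d\,\omega(r)\le\sqrt{V'(r)\,T'(r)} .
$$

*Proof.* Fix $0<s<r$. Write $\delta V=V(r)-V(s)$, $\delta T=T(r)-T(s)$ and $A=B_r\setminus B_s$.

*Step 1: spreading the starting point.* For $x\in B_r$, let $h(x)=\mathbb P_x(\tau_r<\tau_D)$, which vanishes off $D$. For $t<r$, the strong Markov property and isotropy give
$$
\omega(r)=\mathbb E\big[h(X_{\tau_t});\,\tau_t<\tau_D\big]\le\int h(t\theta)\,\sigma(d\theta).
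$$
Integrating in polar coordinates, we obtain
$$
v\,r^d\,\omega(r)\le\int_{D_r}h(x)\,dx. \tag{2.2}
$$

*Step 2: the energy in a shell.* Let $u_r=u_{D_r}$. This is the solution in $H^1_0(D_r)$ of $-\Delta u=1$, extended by zero. Since $u_s\in H_0^1(D_s)\subset H^1_0(D_r)$,
$$
\int|\nabla u_r|^2=T(r),\qquad \int\nabla u_r\cdot\nabla u_s=\int|\nabla u_s|^2=T(s).
$$
Moreover, $\nabla u_s=0$ almost everywhere on $A$. Hence
$$
\int_A|\nabla u_r|^2\le\int|\nabla(u_r-u_s)|^2=\delta T. \tag{2.3}
$$

*Step 3: the flux through the shell.* Let $\eta>0$. Choose a smooth $\psi:\mathbb R^d\to[0,1]$ which equals $0$ on $B_s$, equals $1$ off $B_r$, and satisfies $|\nabla\psi|\le(1+\eta)/(r-s)$. Dynkin's formula and the symmetry of the Green function of $D_r$ give
$$
\int_{D_r}\big(\mathbb E_x[\psi(X_{\tau_{D_r}})]-\psi(x)\big)\,dx=\int u_r\,\Delta\psi=-\int_A\nabla u_r\cdot\nabla\psi .
$$
On the left, $\mathbb E_x[\psi(X_{\tau_{D_r}})]\ge h(x)$ and $\int_{D_r}\psi\le\delta V$. On the right, $\nabla u_r=0$ almost everywhere off $D$, and $|A\cap D|=\delta V$. By the Cauchy–Schwarz inequality, (2.2) and (2.3),
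$$
v\,r^d\,\omega(r)\le\delta V+(1+\eta)\,\frac{\sqrt{\delta V\,\delta T}}{r-s}.
$$
Let $\eta\downarrow0$, and then let $s\uparrow r$ at a point where $V$ and $T$ are both differentiable. $\square$

**Remark 2.2.** When $B_r\subset D$, we have $V'=dv\,r^{d-1}$ and $T'=v\,r^{d+1}/d$, so the proposition is an equality.

Steps 2 and 3 are a one-sided form of the factorisation of the Green function at the point of furthest reach. For smooth domains this factorisation is Hadamard's variational formula, in the integrated form used by Hedenmalm and Nieminen [10]. For stable processes in the whole space, it is the factorisation at the radial extremum of Kyprianou, Rivero and Satitkanitkul [11]. The argument above needs no regularity of $D$.

## 3. Proof of Theorem 1.1(i)

By scaling, we may assume that $r_D=1$. Let $\rho(r)=(V(r)/v)^{1/d}$ be the volume radius of $D_r$. It is locally absolutely continuous, equals $r$ for small $r$, and increases to $1$. Define the Saint-Venant deficit
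$$
S(r)=\frac{v\,\rho(r)^{d+2}}{d(d+2)}-T(r)\ \ge 0 .
$$
By monotone convergence, $S(r)$ tends to $S(\infty):=T(B_1)-T(D)$ as $r\to\infty$.

**Lemma 3.1.** *We have*
$$
1-\mathbb E[M_D^{d+1}]\ \ge\ \frac{d(d+1)}{2v}\,\mathcal S,\qquad\text{where}\quad \mathcal S=S(\infty)+\int_0^\infty S\,\frac{\rho'}{\rho^2}\,dr .
$$

*Proof.* By (2.1), Proposition 2.1 and the inequality of arithmetic and geometric means,
$$
\mathbb E[M_D^{d+1}]\le\frac{d+1}{2v}\int_0^\infty\Big(\frac{\rho V'}{d}+d\,\frac{T'}{\rho}\Big)dr. \tag{3.1}
$$
The first term integrates to $v\int_0^\infty\rho^d\rho'\,dr=v/(d+1)$.

For the second term, fix $R>0$ and write $1/\rho(r)=1/\rho(R)+\int_r^R\rho'/\rho^2$. Since $\int_0^sT'\le T(s)$, Tonelli's theorem gives
$$
\int_0^R\frac{T'}{\rho}\,dr\le\frac{T(R)}{\rho(R)}+\int_0^RT\,\frac{\rho'}{\rho^2}\,dr
=\frac{v\,\rho(R)^{d+1}}{d(d+1)}-\frac{S(R)}{\rho(R)}-\int_0^RS\,\frac{\rho'}{\rho^2}\,dr .
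$$
Let $R\to\infty$ and substitute in (3.1). $\square$

This already proves that $\mathbb E[M_D^{d+1}]\le1$. To obtain the remainder, we must detect a set which is nearly a ball but has the wrong centre. Its truncations do this for us, because they are nearly lenses.

**Lemma 3.2.** *Let $B$ be the unit ball with centre $z\ne0$. Put $\varepsilon=\min(|z|,1)$ and*
$$
I=\big[\,|z|+1-\varepsilon,\ |z|+1-\varepsilon/2\,\big].
$$
*There is $c_0=c_0(d)>0$ such that:*

*(a) $|\{x\in B:|x|\in I\}|\ge c_0\varepsilon$;*

*(b) $|(B\cap B_r)\triangle B'|\ge c_0\varepsilon$ for every $r\in I$ and every ball $B'$ of radius at most $1$.*

*Proof.* Let $e=z/|z|$. Suppose that $\theta\in\mathbb S^{d-1}$ satisfies $\theta\cdot e\ge15/16$, and that $0<t<1$. Then $|z+t\theta|^2\ge(t+|z|)^2-t|z|/8$. As $t|z|/(t+|z|)\le\varepsilon$, it follows that
$$
t+|z|-\varepsilon/8\le|z+t\theta|\le t+|z| .
$$
The points with $1-3\varepsilon/4<t<1-\varepsilon/2$ give (a). The points with $1-\varepsilon/4<t<1$ give
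$$
|B\setminus B_r|\ge c\,\varepsilon,\qquad r\in I. \tag{3.2}
$$

Now let $W=\{z+y:y\cdot e<-1/2\}$. If $x\in B\cap W$, then $|x|^2<|z|^2+1-|z|\le\max(|z|,1)^2$. Since $\max(|z|,1)$ is the left endpoint of $I$, the lens $L=B\cap B_r$ coincides with $B$ inside $W$ for every $r\in I$. We claim that
$$
|(B\triangle B')\cap W|\ge c\,|B\triangle B'| . \tag{3.3}
$$
Let $B'$ have centre $z+w$ and radius $1+s$, where $-1\le s\le0$. As $(w,s)\to0$, the left side of (3.3) equals
$$
dv\int_{\{\theta\cdot e<-1/2\}}|s+w\cdot\theta|\,\sigma(d\theta)+o(|w|+|s|).
$$
The integral is a norm in $(w,s)$, while $|B\triangle B'|=O(|w|+|s|)$. So (3.3) holds near $(0,0)$. Elsewhere the left side is continuous and positive, because a sphere is determined by any open piece of it. It is also at least $|B\cap W|$ when $|w|\ge2$. As $|B\triangle B'|\le2v$, compactness proves (3.3).

By (3.3), $|L\triangle B'|\ge c\,|B\triangle B'|$. By (3.2), $|L\triangle B'|\ge c\,\varepsilon-|B\triangle B'|$. Together these give (b). $\square$

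We can now complete the proof. Write $\delta=\delta(D)\le1$, and assume that $\delta>0$. Since $\rho\le1$, Theorem 1.3 gives $S(r)\ge c\,a(D_r)^2$. Also $\rho'/\rho^2=V'/(dv\rho^{d+1})\ge cV'$. Hence
$$
\mathcal S\ge c\Big(a(D)^2+\int_0^\infty a(D_r)^2\,V'(r)\,dr\Big). \tag{3.4}
$$
Let $\eta\in(0,v/2]$ be a constant to be chosen. If $a(D)\ge\eta\delta$, then $\mathcal S\ge c\eta^2\delta^3$.

Otherwise there is a unit ball $B$, with centre $z$ say, such that $|D\triangle B|<\eta\delta$. Then
$$
|B\setminus B_1|\ge v\delta-\eta\delta\ge v\delta/2 .
$$
Consequently $z\neq0$ and $\delta\le C_1\varepsilon$, where $\varepsilon=\min(|z|,1)$ and $C_1=C_1(d)$. Choose $\eta$ so that $\eta C_1\le c_0/2$. Then $|D\triangle B|\le c_0\varepsilon/2$, and Lemma 3.2 yields
$$
\int_IV'(r)\,dr\ge c_0\varepsilon/2,\qquad a(D_r)\ge c_0\varepsilon/2\quad\text{for } r\in I.
$$
By (3.4), $\mathcal S\ge c\,\varepsilon^3\ge c\,\delta^3$. In both cases Lemma 3.1 gives the result. $\square$

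## 4. Exit from centred balls

We return to general $\alpha$. When $\alpha<2$, the law of $X_{\tau_r}$ under $\mathbb P_x$, $|x|<r$, has density
$$
P_r(x,y)=\frac{\Gamma(d/2)\sin(\pi\alpha/2)}{\pi^{d/2+1}}\Big(\frac{r^2-|x|^2}{|y|^2-r^2}\Big)^{\alpha/2}|x-y|^{-d}\,\mathbf 1_{\{|y|>r\}}; \tag{4.1}
$$
see Blumenthal, Getoor and Ray [4]. Define
$$
\Lambda(r)=\mathbb P(\tau_D<\tau_r,\ X_{\tau_r}\in D),\qquad m_p=\frac{\Gamma((p+\alpha)/2)}{\Gamma(\alpha/2)\Gamma(1+p/2)} .
$$
Note that $m_p=1$ when $\alpha=2$.

**Lemma 4.1.** *For $\alpha\in(0,2]$ and $p>0$,*
$$
\mathbb E[M_D^p]+\int_0^\infty p\,r^{p-1}\Lambda(r)\,dr=\frac{p\,m_p}{dv}\int_D|x|^{p-d}\,dx. \tag{4.2}
$$

*Proof.* We have $X_{\tau_r}\in D$ on $\{\tau_r<\tau_D\}$, and $X_{\tau_r}\notin D$ on $\{\tau_r=\tau_D\}$. Hence
$$
\omega(r)+\Lambda(r)=\mathbb P(X_{\tau_r}\in D).
$$
Multiply by $p\,r^{p-1}$, integrate, and use (2.1). If $\alpha=2$, then $X_{\tau_r}$ is uniform on $\partial B_r$, and (4.2) follows in polar coordinates. If $\alpha<2$, the substitution $r=|x|z$ in (4.1) and the beta integral give
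$$
\int_0^{|x|}p\,r^{p-1}P_r(0,x)\,dr=\frac{p\,m_p}{dv}\,|x|^{p-d}. \qquad\square
$$

For a centred ball $\Lambda$ vanishes identically, so $\mathbb E[M_{D^*}^p]=m_pr_D^p$. For $p\le d$ the weight $|x|^{p-d}$ is radially non-increasing, and (4.2) gives (1.1).

The case of equality comes from the next observation.

**Lemma 4.2.** *Let $\alpha<2$ and $\delta(D)>0$. For all $r$ in a neighbourhood of $r_D$, we have $|D\setminus B_r|>0$, $\mathbb P(\tau_D<\tau_r)>0$ and $\Lambda(r)>0$.*

*Proof.* Both $|D\setminus B_r|$ and $|B_r\setminus D|$ are positive at $r=r_D$, and hence for nearby $r$. Choose $s<r$ with $B_s\subset D$. By (4.1), $X_{\tau_s}\in B_r\setminus D$ with positive probability, and on that event $\tau_D<\tau_r$. From any point of $B_r$, the process leaves $B_r$ into $D\setminus B_r$ with positive probability, again by (4.1). $\square$

Lemmas 4.1 and 4.2 prove all of Theorem 1.4, apart from the failure of the inequality for $p>d$.

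## 5. Displaced balls and the critical exponents

Fix a unit vector $e$. In this section $D$ is the unit ball with centre $\varepsilon e$, where $\varepsilon>0$ is small. In polar coordinates, $D=\{s\theta:0\le s<R(\theta)\}$, where
$$
R(\theta)=\varepsilon\,\theta\cdot e+\sqrt{1-\varepsilon^2+\varepsilon^2(\theta\cdot e)^2} .
$$
We have $|R-1|\le\varepsilon$ and
$$
|R(\theta')-R(\theta)|\le(1+C\varepsilon)\,\varepsilon\,|(\theta'-\theta)\cdot e|. \tag{5.1}
$$

Taylor's formula gives
$$
R^p-1-\tfrac pd(R^d-1)=\tfrac12p(p-d)\,\varepsilon^2(\theta\cdot e)^2+O(\varepsilon^3).
$$
Since $\int R^d\,d\sigma=1$ and $\int(\theta\cdot e)^2\,d\sigma=1/d$, the right side of (4.2) equals
$$
m_p\int R^p\,d\sigma=m_p\Big(1+\frac{p(p-d)}{2d}\,\varepsilon^2+O(\varepsilon^3)\Big). \tag{5.2}
$$
It remains to estimate $\Lambda$, which vanishes unless $|r-1|<\varepsilon$.

**Lemma 5.1.** *For the displaced ball,*
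$$
\int_0^\infty\Lambda(r)\,dr\le
\begin{cases}
\dfrac{\varepsilon^2}{2d}+C\varepsilon^3,&\alpha=2,\\[8pt]
C\varepsilon^{3-\alpha/2},&\alpha<2 .
\end{cases}
$$

*Proof.* By the strong Markov property,
$$
\Lambda(r)\le\mathbb E\Big[\mathbb P_{X_{\tau_D}}(X_{\tau_r}\in D);\ |X_{\tau_D}|<r\Big]. \tag{5.3}
$$
We shall also use the inequality $|s\theta-s'\theta'|^2\ge ss'|\theta-\theta'|^2$.

*The case $\alpha=2$.* By the Poisson formula for $D$, the direction of $X_{\tau_D}$ has density $1+O(\varepsilon)$ with respect to $\sigma$. Starting from $w=R(\theta)\theta\in B_r$, the direction $\theta'$ of $X_{\tau_r}$ has density
$$
\frac{r^{d-2}(r^2-R(\theta)^2)}{|w-r\theta'|^d}\le(1+C\varepsilon)\,\frac{2(r-R(\theta))}{|\theta-\theta'|^d}.
$$
The event in (5.3) requires $R(\theta)<r<R(\theta')$. Integrating in $r$, and then using symmetry and (5.1),
$$
\begin{aligned}
\int_0^\infty\Lambda(r)\,dr
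&\le(1+C\varepsilon)\iint\frac{(R(\theta')-R(\theta))_+^2}{|\theta-\theta'|^d}\,\sigma(d\theta)\sigma(d\theta')\\
&\le(1+C\varepsilon)\,\frac{\varepsilon^2}2\iint\frac{((\theta-\theta')\cdot e)^2}{|\theta-\theta'|^d}\,\sigma(d\theta)\sigma(d\theta').
\end{aligned}
$$
By isotropy, the last integral is $d^{-1}\iint|\theta-\theta'|^{2-d}\,\sigma(d\theta)\sigma(d\theta')$. This equals $1/d$, by Newton's theorem for $d\ge3$ and trivially for $d=2$.

*The case $\alpha<2$.* Put $\gamma=\alpha/2$. For $s>R(\theta)$,
$$
|s\theta-\varepsilon e|^2-1=(s-R(\theta))\,(s+R(\theta)-2\varepsilon\,\theta\cdot e)\ge s-R(\theta).
$$
By (4.1), the density of $X_{\tau_D}$ at $s\theta$ is therefore at most $C(s-R(\theta))^{-\gamma}$. For $R(\theta)<s<r<s'<R(\theta')$, we also have
$$
P_r(s\theta,s'\theta')\le C\,(r-s)^\gamma(s'-r)^{-\gamma}|\theta-\theta'|^{-d}.
$$
By scaling, the integral of $(s-R(\theta))^{-\gamma}(r-s)^\gamma(s'-r)^{-\gamma}$ over this range of $(s,r,s')$ is a finite constant times $(R(\theta')-R(\theta))_+^{3-\gamma}$. Thus (5.1) and (5.3) give
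$$
\int_0^\infty\Lambda(r)\,dr\le C\varepsilon^{3-\gamma}\iint|\theta-\theta'|^{3-\gamma-d}\,\sigma(d\theta)\sigma(d\theta').
$$
The integral converges because $3-\gamma-d>1-d$. $\square$

*Proof of Theorem 1.1(ii) and (iii).* For $p\le d+1$, the inequality follows from part (i) and Jensen's inequality. For the displaced ball, (4.2), (5.2) and Lemma 5.1 give
$$
\mathbb E[M_D^p]\ge1+\frac{p(p-d-1)}{2d}\,\varepsilon^2-C\varepsilon^3 .
$$
If $p>d+1$, this exceeds $1=r_D^p$ for small $\varepsilon$. If $p=d+1$, it shows that $1-\mathbb E[M_D^{d+1}]\le C\varepsilon^3$, whereas $\delta(D)\ge c\,\varepsilon$. This proves (iii). $\square$

*Completion of the proof of Theorem 1.4.* For $\alpha<2$ we have $3-\alpha/2>2$. The same three statements now give
$$
\mathbb E[M_D^p]=m_p\Big(1+\frac{p(p-d)}{2d}\,\varepsilon^2\Big)+o(\varepsilon^2),
$$
which exceeds $m_p$ when $p>d$ and $\varepsilon$ is small. $\square$

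*Proof of Corollary 1.2.* We may assume that $f$ is not constant, and we take $D$ to be its image. By conformal invariance, $(f(X_t),t<\tau_1)$ is a time change of a Brownian motion, run no longer than its exit time from $D$. So the supremum is stochastically dominated by $M_D$, and Theorem 1.1 applies. If $f$ is univalent, the supremum has the law of $M_D$. Möbius maps onto displaced discs then show that the exponent cannot be increased. $\square$

## 6. Proof of Theorem 1.6

Let $\alpha<2$. Write $G_D(x,y)$ for the Green function of $D$. It is symmetric, and we set it equal to zero when either variable lies outside $D$. Thus $Q_\beta(D)=\int G_D(0,y)|y|^\beta\,dy$. Put
$$
b=\frac{\beta-d}{2},\qquad q=\frac{\beta+d}{2},\qquad f(x)=|x|^b,
$$
and define the energy
$$
\mathcal E(D)=\iint f(x)\,G_D(x,y)\,f(y)\,dx\,dy .
$$
We shall compare $Q_\beta$ with $\mathcal E$. To do so we average the exit laws (4.1) over $r$, in such a way that the resulting kernel and its transpose add up to one.

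Let $Z,Z'$ be independent random variables on $(0,1)$, each with density proportional to $z^{q+\alpha-1}(1-z^2)^{-\alpha/2}$. The substitution $r=|x|z$ in (4.1) shows that there is a constant $K>0$ such that
$$
K\int_0^RP_r(0,x)\,r^{q-1}\,dr=f(x)\,\mathbf P(|x|Z<R),\qquad R>0 .
$$
Define $\pi(r,y)=Kr^{q-1}\mathbf P(|y|Z'>r)$, which is positive exactly when $r<|y|$. Taking $R=|y|Z'$ and averaging, we obtain
$$
\int_0^\infty P_r(0,x)\,\pi(r,y)\,dr=f(x)\,\mathbf P(|x|Z<|y|Z'),\qquad
\int_0^\infty\pi(r,y)\,dr=\frac\kappa2\,|y|^q, \tag{6.1}
$$
where $\kappa=2K\,\mathbf E[Z^q]/q$.

**Lemma 6.1.** *Let $\lambda(r,y)=\mathbb E[G_D(X_{\tau_r},y);\,\tau_D<\tau_r]$. Then*
$$
\mathcal E(D)=\kappa\,Q_\beta(D)+2\iint f(y)\,\pi(r,y)\,\lambda(r,y)\,dr\,dy. \tag{6.2}
$$

*Proof.* The process spends no time outside $B_r$ before $\tau_r$. By the strong Markov property, for almost every $(r,y)$ with $r<|y|$,
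$$
G_D(0,y)=\mathbb E[G_D(X_{\tau_r},y);\,\tau_r<\tau_D].
$$
On $\{\tau_r=\tau_D\}$ we have $G_D(X_{\tau_r},y)=0$. Therefore
$$
\int P_r(0,x)\,G_D(x,y)\,dx=G_D(0,y)+\lambda(r,y).
$$
Multiply by $2f(y)\pi(r,y)$ and integrate in $r$ and $y$. By (6.1) and the relation $q+b=\beta$, the right side becomes the right side of (6.2). The left side becomes
$$
2\iint f(x)f(y)\,\mathbf P(|x|Z<|y|Z')\,G_D(x,y)\,dx\,dy .
$$
This equals $\mathcal E(D)$, because $G_D$ is symmetric and $\mathbf P(|x|Z<|y|Z')+\mathbf P(|y|Z<|x|Z')=1$. $\square$

For a centred ball, $\pi\lambda$ vanishes identically, so $\mathcal E(D^*)=\kappa\,Q_\beta(D^*)$.

**The case $\beta\le d$.** Here $-d/2<b\le0$, so $f$ is radially non-increasing and belongs to $L^2(D)$. The Dirichlet principle gives
$$
\mathcal E(D)=\sup_{0\le\varphi\in C_c^\infty(D)}\Big(2\int f\varphi-\big\|(-\Delta)^{\alpha/4}\varphi\big\|_2^2\Big).
$$
Replace $\varphi$ by its symmetric decreasing rearrangement, which is Lipschitz and compactly supported in $D^*$. The first integral does not decrease, by the Hardy–Littlewood inequality. The norm does not increase, by the fractional Pólya–Szegő inequality [2, 8]. Hence $\mathcal E(D)\le\mathcal E(D^*)$, and (6.2) gives
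$$
\kappa\,Q_\beta(D)\le\mathcal E(D)\le\mathcal E(D^*)=\kappa\,Q_\beta(D^*).
$$

Suppose that $\delta(D)>0$. For $r$ near $r_D$, Lemma 4.2 gives $\mathbb P(\tau_D<\tau_r)>0$. On this event $X_{\tau_r}$ has a positive density outside $\overline B_r$, and $G_D(\cdot,y)$ is positive near any $y\in D$. So $\lambda(r,y)>0$ for $y\in D\setminus\overline B_r$, which is a set of positive volume. The first inequality above is then strict.

**The case $\beta>d$.** Let $D$ be the displaced ball of Section 5. The integrand in (6.2) vanishes unless $1-\varepsilon<r<|y|<1+\varepsilon$, and there $f\pi\le C$. Moreover,
$$
\int\lambda(r,y)\,dy=\mathbb E[u_D(X_{\tau_r});\,\tau_D<\tau_r]\le\|u_{B_1}\|_\infty\,\Lambda(r).
$$
By Lemma 5.1,
$$
\kappa\,Q_\beta(D)=\mathcal E(D)-o(\varepsilon^2). \tag{6.3}
$$

Write $G$ for the Green operator of $B_1$, and put $f_\varepsilon(x)=|x+\varepsilon e|^b$ and $w=Gf$. By translation and the positive definiteness of $G$,
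$$
\mathcal E(D)=\langle f_\varepsilon,Gf_\varepsilon\rangle\ge\mathcal E(B_1)+2\int(f_\varepsilon-f)\,w\,dx .
$$
Since $w$ is radial, we may replace $f_\varepsilon(x)$ in the last integral by the mean of $f$ over the sphere of radius $\varepsilon$ about $x$. Now $b>0$, so $f$ is subharmonic in $\mathbb R^d$, with $\Delta f=b(b+d-2)|x|^{b-2}>0$ away from the origin. This mean is therefore at least $f(x)$ everywhere, and at least $f(x)+c\,\varepsilon^2$ when $1/4<|x|<1/2$. As $w>0$ in $B_1$, we conclude that $\mathcal E(D)\ge\mathcal E(B_1)+c\,\varepsilon^2$. Together with (6.3), this gives $Q_\beta(D)>Q_\beta(B_1)$ for small $\varepsilon$. $\square$

## References

[1] H. Alexander, B. A. Taylor and J. L. Ullman. Areas of projections of analytic sets. *Invent. Math.* 16 (1972), 335–341.

[2] F. J. Almgren and E. H. Lieb. Symmetric decreasing rearrangement is sometimes continuous. *J. Amer. Math. Soc.* 2 (1989), 683–773.

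[3] R. Bañuelos and P. J. Méndez-Hernández. Symmetrization of Lévy processes and applications. *J. Funct. Anal.* 258 (2010), 4026–4051.

[4] R. M. Blumenthal, R. K. Getoor and D. B. Ray. On the distribution of first hits for the symmetric stable processes. *Trans. Amer. Math. Soc.* 99 (1961), 540–554.

[5] L. Brasco, G. De Philippis and B. Velichkov. Faber–Krahn inequalities in sharp quantitative form. *Duke Math. J.* 164 (2015), 1777–1831.

[6] D. L. Burkholder. Exit times of Brownian motion, harmonic majorization, and Hardy spaces. *Adv. Math.* 26 (1977), 182–205.

[7] M. Essén. Sharp estimates of uniform harmonic majorants in the plane. *Ark. Mat.* 25 (1987), 15–28.

[8] R. L. Frank and R. Seiringer. Non-linear ground state representations and sharp Hardy inequalities. *J. Funct. Anal.* 255 (2008), 3407–3430.

[9] K. Haliste. Estimates of harmonic measures. *Ark. Mat.* 6 (1965), 1–31.

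[10] H. Hedenmalm and P. J. Nieminen. The Gaussian free field and Hadamard's variational formula. *Probab. Theory Related Fields* 159 (2014), 61–73.

[11] A. E. Kyprianou, V. Rivero and W. Satitkanitkul. Deep factorisation of the stable process III: radial excursion theory and the point of closest reach. arXiv:1706.09924 (2017).

[12] M. Sakai. Isoperimetric inequalities for the least harmonic majorant of $|x|^p$. *Trans. Amer. Math. Soc.* 299 (1987), 431–472.
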